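# The cost of cycles in Reeb graphs of Morse functions on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michalak found circle bundles on which a Morse function needs one extra pair of critical points before its Reeb graph can have a cycle. We show that on closed hyperbolic 3-manifolds the numbers of extra pairs needed for $1,2,\dots,c$ cycles form an arbitrary non-decreasing sequence. We also show that the cost of the first cycle is unbounded when the Heegaard genus $g$ and the corank $c$ are fixed, for any $g>c\ge1$. In these last examples Michalak's presentation invariant $\Omega_k$ equals $g$ for every $k\ge g$.

## 1. Introduction

Manifolds are smooth, and 3-manifolds are orientable. Unless stated otherwise, $M$ is a closed connected 3-manifold, and $g(M)$ is its Heegaard genus. For a Morse function $f$, let $k_i$ be the number of critical points of index $i$, and let $\operatorname{cyc}(f)$ be the first Betti number of its Reeb graph. The function is *simple* if its critical values are distinct.

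The largest value of $\operatorname{cyc}(f)$ is $c=\operatorname{corank}\pi_1M$, the largest rank of a free quotient of $\pi_1M$ [M1]. For $0\le r\le c$, put

$$N_r(M)=\min\{\#\operatorname{Crit}(f):\operatorname{cyc}(f)\ge r\},\qquad e_r(M)=\tfrac12\big(N_r(M)-N_0(M)\big).$$

Then $N_0(M)=2g(M)+2$, and the integers $e_r(M)$ satisfy $0=e_0\le e_1\le\dots\le e_c$.

Michalak [M2] introduced a related group invariant. For a presentation $P=\langle x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$, let $\Omega(P)$ be the least $w\ge1$ such that $r_i$ involves only $x_1,\dots,x_{w+i-1}$ for all $i\le k-w$. For a group $G$ of deficiency $0$, let $\Omega_k(G)$ be the minimum of $\Omega(P)$ over such presentations of $G$. Closed aspherical 3-manifold groups have deficiency $0$ [E].

### Previously known

The main theorem of [M2] concerns the circle bundle of Euler number $\pm1$ over a surface of genus $h\ge1$. This manifold has Heegaard genus $2h$ and corank $h$. The theorem says that $\Omega_{2h}=2h$ and that, for simple Morse functions,

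$$(e_1,\dots,e_h)=(1,\dots,1).$$

I know of no later improvement. The large value of $\Omega$ does not survive the addition of a generator: the standard presentation gives $\Omega_{2h+1}\le2$.

### New results

The first theorem determines exactly which sequences $(e_r)$ occur.

**Theorem A.** *Let $c\ge1$, and let $0=e_0\le e_1\le\dots\le e_c$ be any integers. For every sufficiently large $g$ there are infinitely many closed hyperbolic 3-manifolds $M$ with*

$$g(M)=\operatorname{rank}\pi_1M=g,\qquad \operatorname{corank}\pi_1M=b_1(M)=c,$$

$$N_r(M)=2(g+e_r)+2\quad(0\le r\le c).$$

*Each $N_r(M)$ is attained by a simple Morse function with exactly $r$ cycles.*

The second theorem fixes the genus and strengthens the algebraic half of Michalak's theorem.

**Theorem B.** *For all integers $g>c\ge1$ and $N$ there is a closed hyperbolic 3-manifold $M$ with $g(M)=\operatorname{rank}\pi_1M=g$ and $\operatorname{corank}\pi_1M=c$ such that*

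$$N_1(M)>N\qquad\text{and}\qquad \Omega_k(\pi_1M)=g\ \text{ for every }k\ge g.$$

The condition $g>c$ is necessary, since $g=c$ forces $M=\#^c(S^1\times S^2)$ [M2].

Let $\Delta_2(f)$ be the number of degree 2 vertices of the Reeb graph, and let $\Delta_2(M)$ be its minimum over simple $f$. Michalak proved that

$$D(M)=\tfrac12\Delta_2(M)+c-g(M)$$

lies in $[0,c]$. He asked whether $D(M)$ can exceed $1$ for irreducible $M$ [M2, §5]. He also asked whether $\Delta_2(M)$ is always attained by a function with $c$ cycles [M2, Problem 1(c)]. The answers are yes and no, respectively.

**Corollary.** *Let $c\ge1$. Among closed hyperbolic 3-manifolds of corank $c$:*

1. *$D(M)$ takes every value in $\{0,\dots,c\}$;*
2. *every non-empty subset of $\{0,\dots,c\}$ occurs as $\{\operatorname{cyc}(f): f\text{ simple},\ \Delta_2(f)=\Delta_2(M)\}$.*

The lower bounds in Theorem A come from an inequality valid in all dimensions. Let $\mathbb F$ be a field and $\Lambda=\mathbb F[t^{\pm1}]$. For $\xi\in H^1(M;\mathbb Z)$, let $M_\xi$ be the associated $\mathbb Z$-cover, and put

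$$\hat b_i=\operatorname{rank}_\Lambda H_i(M_\xi;\mathbb F),\qquad \ell_i=\dim_{\mathbb F}\operatorname{Tors}_\Lambda H_i(M_\xi;\mathbb F).$$

**Theorem C.** *Let $f$ be a Morse function on a closed manifold of any dimension, and let $\xi$ be dual to a component of a regular level of $f$. Then for every $i$,*

$$\sum_{j\le i}(-1)^{i-j}k_j\ \ge\ \ell_i+\sum_{j\le i}(-1)^{i-j}\hat b_j.$$

In the usual Morse inequalities over $\Lambda$, torsion contributes only its number of generators. Here it contributes its whole dimension.

## 2. Lower and upper bounds

**Proof of Theorem C.** Write the level as $f^{-1}(a)=S\sqcup S'$, with $\xi$ dual to $S$. Put $M_-=\{f\le a\}$ and $M_+=\{f\ge a\}$. The cover $M_\xi$ is obtained by gluing $M_-\times\mathbb Z$ to $M_+\times\mathbb Z$, with no shift along $S'$ and a shift by one along $S$.

Put $P_i=H_i(M_-;\mathbb F)$ and $Q_i=H_i(M_+,\partial M_+;\mathbb F)$. The exact sequence of the pair $(M_\xi,M_-\times\mathbb Z)$ is

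$$Q_{i+1}\otimes\Lambda\xrightarrow{d_{i+1}}P_i\otimes\Lambda\to H_i(M_\xi;\mathbb F)\to Q_i\otimes\Lambda\xrightarrow{d_i}P_{i-1}\otimes\Lambda.$$

Here $d_i=d_i'+td_i''$, where the $\mathbb F$-linear maps $d_i'$ and $d_i''$ record the parts of the boundary lying in $S'$ and in $S$. Let $\rho_i$ be the rank of $d_i$, so $\rho_0=0$.

Since $\Lambda$ is a principal ideal domain, $\ker d_i$ is free, and $H_i(M_\xi;\mathbb F)\cong\operatorname{coker}d_{i+1}\oplus\ker d_i$. Hence

$$\dim P_i+\dim Q_i=\hat b_i+\rho_i+\rho_{i+1}.$$

The order of the torsion submodule is the gcd of the $\rho_{i+1}\times\rho_{i+1}$ minors of $d_{i+1}$. As in Seifert's bound for the genus of a knot, these minors are polynomials of degree at most $\rho_{i+1}$. So $\ell_i\le\rho_{i+1}$.

Adding the strong Morse inequalities for $M_-$ and for $(M_+,\partial M_+)$ gives

$$\sum_{j\le i}(-1)^{i-j}k_j\ge\sum_{j\le i}(-1)^{i-j}(\dim P_j+\dim Q_j)=\rho_{i+1}+\sum_{j\le i}(-1)^{i-j}\hat b_j.\qquad\square$$

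We return to dimension 3 and take $\mathbb F=\mathbb F_2$. Put $\kappa(f)=k_1-k_0+1$. From $\chi(M)=0$ and the ordinary Morse inequalities,

$$\#\operatorname{Crit}(f)=2(k_1+k_3)\ge2\kappa(f)+2,\qquad \kappa(f)\ge\dim H_1(M;\mathbb F_2).\tag{1}$$

If $f$ is simple, its Reeb graph has $k_0+k_3$ vertices of degree 1 and $k_1+k_2$ vertices of degree 2 or 3. Computing the Euler characteristic of the graph gives

$$\Delta_2(f)=2\big(\kappa(f)-\operatorname{cyc}(f)\big).\tag{2}$$

For a finitely generated $\Lambda$-module $B$, put $\|B\|=\operatorname{rank}_\Lambda B+\dim_{\mathbb F}\operatorname{Tors}B$. If $\xi\ne0$ is dual to a component of a regular level, then $\hat b_0=0$, and Theorem C gives

$$\kappa(f)\ge1+\|H_1(M_\xi;\mathbb F)\|.\tag{3}$$

For Michalak's bundles and primitive $\xi$, Fox calculus gives $H_1(M_\xi;\mathbb F)\cong\Lambda^{2h-2}\oplus\Lambda/(t-1)^2$. So (3) recovers his bound $\kappa\ge2h+1$. The blocks in §3 are modelled on this Fox matrix.

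**Lemma 1.** *If $\operatorname{cyc}(f)\ge r$, there are $r$ components of regular levels whose dual classes are linearly independent.*

*Proof.* Take $r$ edges of the Reeb graph outside a spanning tree, and choose on each a point with regular value. The complement of these points is connected. The quotient map has connected fibres, so the complement of the corresponding $r$ surfaces is connected too. Hence each surface is crossed once by a loop that misses the others. $\square$

A *cut system* on a closed surface of genus $k$ is a set of $k$ disjoint curves with connected complement.

**Lemma 2.** *Let $M=V^-\cup_\Sigma V^+$ be a Heegaard splitting of genus $k$. Let $\alpha_1^\pm,\dots,\alpha_r^\pm$ be $2r$ disjoint curves such that $\alpha_i^\pm$ bounds a disc in $V^\pm$. Suppose that $[\alpha_i^-]=[\alpha_i^+]$ in $H_1(\Sigma)$ and that these $r$ classes are independent. Then $M$ has a simple Morse function with $2k+2$ critical points, $\kappa=k$ and $\operatorname{cyc}=r$.*

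*Proof.* Extend both families to cut systems bounding discs in $V^-$ and $V^+$. This gives a handle decomposition in which the $\alpha_i^-$ are belt circles of 1-handles and the $\alpha_i^+$ are attaching circles of 2-handles. As these circles are disjoint, we can attach the handles one at a time in the following order:

- the 0-handle and the other $k-r$ one-handles;
- the 2-handles of the $\alpha_i^+$;
- the 1-handles of the $\alpha_i^-$;
- the other $k-r$ two-handles and the 3-handle.

After the first stage the level is $\Sigma$ surgered along the $\alpha_i^-$. In it each $\alpha_i^+$ is null-homologous, hence separating. So after the second stage the level has $r+1$ components. After the third stage it is $\Sigma$ surgered along the $\alpha_i^+$, which is connected. The non-empty levels in the first and last stages are connected.

Thus the Reeb graph has two vertices of degree 1 and $2r$ of degree 3, so it has $r$ cycles. $\square$

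## 3. Prescribing the costs

Fix the sequence $(e_r)$ and put $m=e_c$. For $1\le j\le m$, let

$$I_j=\{i\in\{1,\dots,c\}: j\le e_i\}.$$

Each $I_j$ contains $c$.

### 3.1. The surface and its curves

Start with a closed oriented surface $\Sigma_c$ of genus $c$, a cut system $\alpha_1^-,\dots,\alpha_c^-$, and parallel copies $\alpha_i^+$. These curves cut the surface into annuli $S_1,\dots,S_c$ and one further piece $S_0$.

*Adding a torus* $T$ to $S_i$ means taking a connected sum in a small disc of $S_i$ that misses all closed curves drawn so far. We keep the name $S_i$ for the enlarged piece and write $i(T)=i$. The operation adds an orthogonal summand $H_1(T)$ to first homology. This summand has a basis $x,z$ with $x\cdot z=1$.

**Step 1.** For $1\le j\le m$ and $i\in\{0\}\cup I_j$, add a torus $T_{ij}$ to $S_i$, with basis $x_{ij},z_{ij}$. Call these tori *active*, and all others *passive*.

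Draw in $T_{ij}$ an oriented curve $x_{ij}^-$ of class $x_{ij}$. For $i\ne0$, let $x_{ij}^+$ be its push-off to the right. For $i=0$, let $x_{0j}^+$ be a curve of class $x_{0j}+z_{0j}$ meeting $x_{0j}^-$ once.

Add one more torus $T_*$ to $S_0$. Draw in it curves $\delta_0^-$ and $\delta_0^+$, of classes $x$ and $x+2z$, meeting twice.

**Step 2.** For each $j$ and each $i\in I_j$, choose two arcs:

- one from the left side of $x_{0j}^-$ to the left side of $x_{ij}^-$, crossing $\alpha_i^+$ once;
- one from the right side of $x_{0j}^+$ to the right side of $x_{ij}^+$, crossing $\alpha_i^-$ once.

For each $1\le i\le c$ and each sign, also choose two arcs that start on $\delta_0^\pm$, cross $\alpha_i^\mp$ once, and stop.

Choose all these arcs in general position, with no other intersections with the closed curves. Wherever two arcs cross, add a torus and lead one arc over the new handle. The arcs are now disjoint.

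**Step 3.** For $j\ge1$, let $\delta_j^\pm$ be the band sum of the curves $x_{ij}^\pm$, $i\in\{0\}\cup I_j$, along their arcs. Push fingers of $\delta_0^\pm$ along the remaining arcs. Put

$$\mathcal C^\pm=\{\alpha_1^\pm,\dots,\alpha_c^\pm,\delta_0^\pm,\dots,\delta_m^\pm\}.$$

**Step 4.** Add at least two tori to every complementary region of $\mathcal C^-\cup\mathcal C^+$. Call the resulting surface $\Sigma$, and write its genus as $g+m$. Every sufficiently large $g$ can be obtained.

The construction has the following properties.

- **(P1)** Each of $\mathcal C^\pm$ consists of disjoint, homologically independent curves.
- **(P2)** For $j\ge1$, the curves $\delta_j^-$ and $\delta_j^+$ meet exactly once. They miss the other $\delta$-curves, and they miss $\alpha_i^-\cup\alpha_i^+$ whenever $j>e_i$.
- **(P3)** Every curve of $\mathcal C^-\cup\mathcal C^+$ carries at least three crossing points, and every complementary region has negative Euler characteristic.

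We have $H_1(\Sigma)=H_1(\Sigma_c)\oplus H$, where $H=\bigoplus_TH_1(T)$. Let $A$ be the span of the classes $[\alpha_i^-]=[\alpha_i^+]$. For $j\ge1$,

$$[\delta_j^-]=\sum_{i\in\{0\}\cup I_j}x_{ij},\qquad[\delta_j^+]=[\delta_j^-]+z_{0j}.$$

Define subgroups $L^\pm\subset H$ by the following bases.

| | $L^-$ | $L^+$ |
|---|---|---|
| for $1\le j\le m$ | $[\delta_j^-]$ | $[\delta_j^+]$ |
| for $1\le j\le m$ and $i\in I_j$ | $z_{ij}-z_{0j}$ | $z_{ij}-z_{0j}+2x_{ij}$ |
| for each passive torus | $x$ | $x+2z$ |

Each list is isotropic. Each extends to a basis of $H$ on adding the $z_{0j}$, the $x_{ij}$ with $i\ne0$, and the passive classes $z$. So $L^\pm$ are Lagrangian direct summands.

The intersection matrix between the two lists is diagonal. It has $m$ entries equal to $1$, and its other diagonal entries are $\pm2$.

Call a Heegaard splitting $M=V^-\cup_\Sigma V^+$ *admissible* if:

- the curves of $\mathcal C^\pm$ bound discs in $V^\pm$;
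- the kernel of $H_1(\Sigma)\to H_1(V^\pm)$ is $A\oplus K^\pm$, where $K^\pm\subset H$ has the same reduction mod 2 as $L^\pm$;
- $K^-\cap K^+=0$.

An admissible splitting with $K^\pm=L^\pm$ exists. Indeed, $A\oplus L^\pm$ descends to a Lagrangian summand for the surface obtained by surgery on $\mathcal C^\pm$. The mapping class group surjects onto the symplectic group [FM], so this summand is spanned by a cut system. Thus $\mathcal C^\pm$ extends to a cut system of $\Sigma$ spanning $A\oplus L^\pm$.

### 3.2. Counting critical points

**Proposition 3.** *Let $M$ have an admissible splitting. Then $g(M)=\operatorname{rank}\pi_1M=g$ and $\operatorname{corank}\pi_1M=b_1(M)=c$. Moreover, for $0\le r\le c$:*

1. *there is a simple Morse function with $\operatorname{cyc}=r$, $\kappa=g+e_r$ and $2(g+e_r)+2$ critical points;*
2. *every Morse function with $\operatorname{cyc}(f)\ge r$ has $\kappa(f)\ge g+e_r$.*

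*Proof.* **Upper bound.** By (P2), the pairs $(\delta_j^-,\delta_j^+)$ with $j>e_r$ are disjoint destabilizing pairs, and they miss $\alpha_i^\pm$ for all $i\le r$. Destabilize along all of them. This replaces $m-e_r$ punctured tori by discs and gives a splitting of genus $g+e_r$. The curves $\alpha_i^\pm$ with $i\le r$ survive and satisfy the hypotheses of Lemma 2. This proves part 1.

**Genus and corank.** The group $H_1(M)$ is presented by the intersection matrix between $A\oplus K^-$ and $A\oplus K^+$. This matrix has rank $m$ mod 2, so $\dim H_1(M;\mathbb F_2)=g$. Together with the splitting of genus $g$ just constructed, this gives $g(M)=\operatorname{rank}\pi_1M=g$. By (1), it also gives part 2 for $r=0$.

Restriction to $\Sigma$ and Poincaré duality identify $H^1(M;\mathbb Z)$ with $(A\oplus K^-)\cap(A\oplus K^+)=A$. So $b_1(M)=c$. By part 1 with $r=c$, the corank is also $c$.

**Twisted homology.** Let $\xi=\sum n_i[\alpha_i^-]\ne0$, and put $n_0=0$. The Heegaard diagram gives a free $\Lambda$-complex for $M_\xi$ with $C_0=\Lambda$. Its map $\partial_2$ is the matrix of equivariant intersection numbers between lifts of the two cut systems. The image of $\partial_1$ is free of rank one, so

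$$\operatorname{coker}\partial_2\cong H_1(M_\xi;\mathbb F)\oplus\Lambda.\tag{4}$$

The cover is trivial over each of the two surfaces $\Sigma^\pm=\Sigma\setminus\bigcup_i\alpha_i^\pm$. Choose sections over $\Sigma^-$ and $\Sigma^+$ that agree on $S_0$. With suitable orientation conventions, they differ on $S_i$ by $t^{n_i}$. Lifting by these sections defines an equivariant intersection pairing $H_1(\Sigma^-)\times H_1(\Sigma^+)\to\Lambda$.

The group $H_1(\Sigma^\pm)$ is generated by $H$ and the push-offs of the $\alpha_i^\pm$. A push-off of $\alpha_i^-$ lies in a single piece, $S_0$ or $S_i$. Its pairing with a cycle $y\subset\Sigma^+$ is therefore a power of $t$ times $[\alpha_i^+]\cdot y=0$. The same holds with the signs exchanged. On $H\times H$ the pairing is

$$\omega_\xi=\bigoplus_Tt^{n_{i(T)}}\omega_T,$$

where $\omega_T$ is the mod 2 intersection form of $T$.

Consequently $\partial_2$ is equivalent to the direct sum of the $c\times c$ zero matrix and the matrix of $\omega_\xi$ on $K^-\times K^+$. We work mod 2, so we may use the bases of $L^\pm$ above. Each passive torus contributes a $1\times1$ zero block. Each $j\in\{1,\dots,m\}$ contributes the block

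$$B_j=\begin{pmatrix}1&u_j^{\mathsf T}\\u_j&0\end{pmatrix},\qquad u_j=(t^{n_i}-1)_{i\in I_j}.$$

This block is equivalent to $(1)\oplus u_ju_j^{\mathsf T}$. If $u_j=0$, then $\|\operatorname{coker}B_j\|=|I_j|$. If $u_j\ne0$, an invertible matrix carries $u_j$ to $(v,0,\dots,0)^{\mathsf T}$, where $v$ is a non-zero multiple of $t-1$. In that case

$$\operatorname{coker}B_j\cong\Lambda^{|I_j|-1}\oplus\Lambda/(v^2),\qquad\|\operatorname{coker}B_j\|\ge|I_j|+1.$$

Since $g=c+\sum_j|I_j|+\#\{\text{passive tori}\}$, we obtain

$$\|\operatorname{coker}\partial_2\|\ge g+\#\{j:u_j\ne0\}.\tag{5}$$

**Lower bound.** Suppose $\operatorname{cyc}(f)\ge r\ge1$. The $r$ classes of Lemma 1 cannot all lie in the span of $[\alpha_1^-],\dots,[\alpha_{r-1}^-]$. So one of them has $n_i\ne0$ for some $i\ge r$. For every $j\le e_r$ we have $j\le e_i$, hence $i\in I_j$ and $u_j\ne0$. Now (3), (4) and (5) give $\kappa(f)\ge g+e_r$. $\square$

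## 4. Making the examples hyperbolic

**Proposition 4.** *Infinitely many closed hyperbolic 3-manifolds have an admissible splitting.*

*Proof.* Start with an admissible splitting with $K^\pm=L^\pm$, and write $M=W^-\cup X\cup W^+$. Here $X$ is $\Sigma\times[-1,1]$ with 2-handles attached along $\mathcal C^\pm\times\{\pm1\}$. The pieces $W^\pm$ are handlebodies, with boundaries $\partial_\pm X$ of genus at least 2.

**Step 1: $X$ is irreducible, $\pi_1X$ contains no $\mathbb Z^2$, and $\partial X$ is incompressible.**

The manifold $X$ deformation retracts to the 2-complex $Z$ formed by $\Sigma$ and one disc for each curve of $\mathcal C^-\cup\mathcal C^+$. The curves form a 4-valent graph; give each of its edges length 1. By (P3), we can give each complementary region a hyperbolic metric with geodesic boundary of the required lengths. Also by (P3), we can make each disc a regular hyperbolic polygon of side 1.

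The link of an interior point of an edge is a theta graph with three edges of length $\pi$. The link of a vertex is a complete graph on four vertices. It consists of a 4-cycle with edges of length $\pi$ and two disjoint diagonals of positive length.

Every embedded cycle in these links contains two edges of length $\pi$. By the link condition [BH, II.5], $Z$ is locally CAT($-1$). Hence $X$ is aspherical and $\pi_1X$ contains no $\mathbb Z^2$. By the Poincaré conjecture, $X$ is irreducible.

The surface $\partial_\pm X$ consists of the complementary regions and two copies of each disc of $\mathcal C^\pm$. Give it the induced metric. Its natural map to $Z$ embeds each link at an edge point as a circle in a theta graph, and each link at a vertex as a triangle in a complete graph.

An embedded path that has its endpoints in such a sublink and leaves the sublink must traverse a whole edge of length $\pi$. So directions at distance at least $\pi$ remain at distance at least $\pi$, and local geodesics map to local geodesics. A non-constant geodesic loop in $Z$ is essential. Therefore $\partial_\pm X$ is $\pi_1$-injective.

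**Step 2: choice of two curves.**

The group $H_1(T_*)$ and the classes $[\delta_j^\pm]$, $j\ge1$, span a unimodular sublattice of $H$. Let $E$ be its orthogonal complement in $H$. Then

$$H_1(\partial_\pm X)=E,\qquad H_1(X)=\mathbb Z^c\oplus\mathbb Z/2\oplus E,$$

and the inclusions induce the identity on $E$.

In every genus at least 2 there are Heegaard splittings of arbitrarily large distance in the curve complex [He]. So $\partial W^\pm$ carries a cut system whose curves all have distance at least 3 from every meridian of $W^\pm$. Choose curves $\gamma^\pm$ from these cut systems with $[\gamma^+]\ne\pm[\gamma^-]$ in $E$. Both classes are primitive in $H_1(X)$ modulo torsion.

**Step 3: the exterior $Y$ of $\gamma^-\cup\gamma^+$ in $M$ is hyperbolic.**

This is a gluing argument in the style of Myers [My]. The surface $F=Y\cap\partial X$ cuts $Y$ into copies of $W^-$, $X$ and $W^+$. It is incompressible in $X$ by Step 1. It is incompressible in $W^\pm$ because $\gamma^\pm$ meets every meridian. The three pieces are irreducible, so $Y$ is irreducible, and the pieces are $\pi_1$-injective in $Y$.

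Let $T\subset Y$ be an incompressible torus, isotoped to meet $F$ minimally. No piece contains $\mathbb Z^2$ in its fundamental group, so $T$ meets $F$. Thus $F$ cuts $T$ into incompressible annuli, none of them parallel into $F$. Let $R$ be one of these annuli.

Suppose $R\subset W^\pm$. If $R$ were not boundary-parallel, a boundary compression would give a meridian disc disjoint from $R$. Then $\gamma^\pm$ would be within distance 2 of a meridian, which is false. So $R$ is parallel to an annulus of $\partial W^\pm$, and that annulus must contain $\gamma^\pm$. In particular, every curve of $T\cap F$ is parallel to $\gamma^-$ or $\gamma^+$.

Suppose $R\subset X$. Since $[\gamma^+]\ne\pm[\gamma^-]$, both curves of $\partial R$ lie on the same component of $\partial X$. There they cobound an annulus $R'$. By Step 1 the torus $R\cup R'$ is compressible, and it does not lie in a ball. So it bounds a solid torus. The core of $R$ winds once around this solid torus, because $[\gamma^\pm]$ is primitive. Thus $R$ is parallel to $R'$, which must contain $\gamma^\pm$.

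Every annulus of $T$ is therefore parallel, within its piece, to a neighbourhood of $\gamma^-$ or $\gamma^+$. So $T$ can be isotoped into a collar of $\partial Y$, and it is boundary-parallel.

The group $\pi_1Y$ contains the closed hyperbolic surface group $\pi_1(\partial_+X)$. So it is not virtually a product of a free group with $\mathbb Z$, and $Y$ is not Seifert fibred. By Thurston's hyperbolization theorem [T], $Y$ is hyperbolic of finite volume.

**Step 4: Dehn filling.**

Reglue $W^\pm$ by the $n$-th power of the Dehn twist about $\gamma^\pm$. The resulting manifold $M(n)$ is obtained by filling $Y$ along slopes $\pm1/n$ in the surface framings. By Thurston's Dehn filling theorem [T], $M(n)$ is hyperbolic for large $n$, and it has closed geodesics whose lengths tend to $0$. So any sequence $n\to\infty$ gives infinitely many manifolds.

Regard $\gamma^\pm$ as a curve in $\Sigma$ disjoint from $\mathcal C^\pm$. The splitting of $M(n)$ is obtained by twisting the cut system of $V^\pm$ $n$ times about $\gamma^\pm$. This fixes $\mathcal C^\pm$. For even $n$, it also fixes all homology classes mod 2.

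The determinant of the intersection pairing between the new subgroups $K^-$ and $K^+$ is a polynomial in $n$. It is non-zero at $n=0$, hence for all large $n$. So the splitting is admissible for all large even $n$. $\square$

**Proof of Theorem A.** Combine Propositions 3 and 4 with (1). $\square$

**Proof of the Corollary.** By (2) and Proposition 3, the least value of $\Delta_2(f)$ among simple functions with exactly $r$ cycles is $2(g+e_r-r)$.

For part 1, let $0\le d\le c$ and take $e_1=\dots=e_c=d$. Then $D(M)=\min_r(e_r+c-r)=d$.

For part 2, put $\epsilon_r=0$ on the given subset and $\epsilon_r=1$ off it. The sequence $e_r=r+\epsilon_r-\epsilon_0$ is non-decreasing, and $e_r-r$ is minimal exactly on that subset. $\square$

## 5. Fixed genus: proof of Theorem B

### 5.1. An algebraic lemma

A group is *$s$-free* if all its subgroups of rank at most $s$ are free.

**Lemma 5.** *If $G$ has deficiency $0$ and is $s$-free but not free, then $\Omega_k(G)>s$ for all $k$.*

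*Proof.* Suppose that a presentation $P=\langle x_1,\dots,x_k\mid r_1,\dots,r_k\rangle$ of $G$ has $\Omega(P)=w\le s$. For $1\le i\le k-w+1$, let $G_i\le G$ be generated by $x_1,\dots,x_{w+i-1}$. We show by induction that $\operatorname{rank}G_i\le w$. This is clear for $i=1$.

Suppose it holds for some $i\le k-w$. Then $G_i$ is free, of rank $\rho$ say. The relators $r_1,\dots,r_i$ are words in the generators of $G_i$ and are trivial there. Hence

$$G\cong\big(G_i*F(x_{w+i},\dots,x_k)\big)\big/\langle\!\langle r_{i+1},\dots,r_k\rangle\!\rangle.$$

This is a presentation of deficiency $\rho-w+1$, so $\rho\le w-1$. Therefore $\operatorname{rank}G_{i+1}\le w$.

It follows that $G=G_{k-w+1}$ has rank at most $s$ and is free, a contradiction. $\square$

### 5.2. The gluing map

Let $Q$ be a planar surface with boundary curves $\partial_0,\dots,\partial_g$. Put $V=Q\times[0,1]$, and regard $\Sigma=\partial V$ as the double of $Q$. The curves $\partial_1,\dots,\partial_g$ give a free basis of $\pi_1V$. Killing the last $g-c$ of them defines an epimorphism

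$$\phi:\pi_1\Sigma\to\pi_1V\to F_c.$$

Call an essential simple closed curve *null* if it lies in $\ker\phi$. Twists about null curves preserve $\phi$, so they permute the null curves.

For a group $G$, put $\Phi G=G^2[G,G]$. Choose $q>0$ so that $\tau=\prod_{i>c}T_{\partial_i}^{\,q}$ acts by an inner automorphism on the finite group $\pi_1\Sigma/\Phi^2\pi_1\Sigma$. Let $\mathcal D$ be the set of meridians of $V$.

**Lemma 6.** *There is a pseudo-Anosov map $\psi$ that preserves $\phi$, acts trivially on $H_1(\Sigma)$, and has both invariant laminations outside the closure of $\mathcal D\cup\tau\mathcal D$ in $\mathcal{PML}(\Sigma)$.*

*Proof.* We use a standard fact about twisting. If a measured lamination crosses every component of a multicurve, then any positive combination of those components is a projective limit of images of the lamination under products of twists about them.

*A first pseudo-Anosov map.* Let $a$ be a non-separating null curve. The boundary of any one-holed torus containing $a$ is a commutator with $a$, so it is a separating null curve. Call such a curve an *$a$-curve*. Applying a high power of a pseudo-Anosov map of $\Sigma\setminus a$ to an $a$-curve gives two $a$-curves that fill $\Sigma\setminus a$.

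Doing this for two different non-separating meridians $a$ shows that the separating null curves fill $\Sigma$. The twists about them therefore generate an infinite irreducible subgroup of the mapping class group. Such a subgroup contains a pseudo-Anosov element $\psi_0$ [I]. This element preserves $\phi$ and acts trivially on homology.

*An open set without meridians* (compare [K]). View $Q$ as a thickened trivalent graph. The doubles of the arcs dual to its edges form a pants decomposition of $\Sigma$ by meridians. Let $U_0\subset\mathcal{PML}(\Sigma)$ be the open set of laminations whose intersection numbers with the three cuffs of each pair of pants satisfy the strict triangle inequalities.

By an outermost arc argument, a meridian either misses all cuffs or has, in some pair of pants, an essential arc from one cuff to itself. In both cases it lies outside $U_0$. The multicurve $\partial Q$ meets each cuff twice, so it lies in $U_0$. It is also fixed by $\tau$. Thus $U=U_0\cap\tau U_0$ is an open neighbourhood of $\partial Q$ that misses $\mathcal D\cup\tau\mathcal D$.

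*A null curve in $U$.* Since $c<g$, the non-separating curve $a=\partial_g$ is null. Take an $a$-curve crossing all of $\partial_0,\dots,\partial_{g-1}$. Twisting about these curves fixes $a$, so it produces $a$-curves converging projectively to $\partial_0+\dots+\partial_{g-1}$. Hence $a+\epsilon s\in U$ for some $a$-curve $s$ and some $\epsilon>0$.

Now take a null curve crossing both $a$ and $s$, for example the image of $a$ under a high power of $\psi_0$. Twisting it about the disjoint null curves $a$ and $s$ gives a null curve $\eta\in U$.

For large $p$, both invariant laminations of $\psi=T_\eta^p\psi_0T_\eta^{-p}$ are close to $\eta$, so they lie in $U$. $\square$

Replace $\psi$ by a power that acts by an inner automorphism on $\pi_1\Sigma/\Phi^2\pi_1\Sigma$. Let $M_n$ be the manifold with Heegaard surface $\Sigma$ and meridian sets $\mathcal D$ and $\psi^n\tau\mathcal D$. We show that $M_n$ satisfies Theorem B for large $n$, using the following result.

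**Theorem (Namazi–Souto [NS]; see also [S]).** *Glue two handlebodies of genus $g\ge2$ by the $n$-th power of a pseudo-Anosov map whose invariant laminations are not limits of meridians of either handlebody. For large $n$, the resulting manifolds carry metrics whose curvatures tend uniformly to $-1$ and whose injectivity radii are bounded below. For any choice of base points, a subsequence converges geometrically to a manifold homeomorphic to an open handlebody or to $\Sigma\times\mathbb R$.*

In particular, for large $n$ the manifold $M_n$ is aspherical and atoroidal. It is therefore hyperbolic by geometrization.

### 5.3. Corank and the cost of a cycle

The map $\phi$ kills both meridian sets, so $\pi_1M_n$ surjects onto $F_c$. Since $\psi$ acts trivially on homology,

$$H_1(M_n)=H_1(M_0)=\mathbb Z^c\oplus(\mathbb Z/q)^{g-c}.$$

Hence the corank is exactly $c$.

The curve complex distance $d_n=d(\mathcal D,\psi^n\tau\mathcal D)$ tends to infinity, by the following argument of Kobayashi and Hempel [K, He]. The sets $\psi^n\tau\mathcal D$ converge uniformly to the attracting lamination $\lambda$ of $\psi$. Since $\lambda$ is filling and uniquely ergodic, curves disjoint from curves tending to $\lambda$ also tend to $\lambda$. A bounded subsequence of $(d_n)$ would therefore put $\lambda$ in $\overline{\mathcal D}$, contrary to Lemma 6.

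Suppose $f$ is a Morse function on $M_n$ with $\operatorname{cyc}(f)\ge1$. By Lemma 1, some component of a regular level is non-separating. Its genus is at most $k_1$, because the total genus of a level increases only at critical points of index 1, and then by at most one.

Compressing this component gives a non-separating incompressible surface of genus at most $k_1$. It is not a sphere, since $M_n$ is irreducible. By Hartshorn's theorem [Ha], the distance of a Heegaard splitting is at most twice the genus of any closed orientable incompressible surface. So $k_1\ge d_n/2$, and $N_1(M_n)\to\infty$.

### 5.4. The invariant $\Omega_k$

We claim that $G=\pi_1M_n$ is $(g-1)$-free for large $n$. Namazi and Souto draw group-theoretic conclusions of this kind from their metrics. We give a short derivation, following the method of [BS] and [SW].

*There are no closed orientable surface subgroups of genus between $1$ and $g-1$.* Suppose there were, for infinitely many $n$. Represent them by least area immersions [SY]. The induced curvature is at most $-1/2$, so the areas are bounded by Gauss–Bonnet. By $\pi_1$-injectivity, the injectivity radii of the surfaces are bounded below. Hence their diameters are bounded.

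Take a geometric limit based on these surfaces. For some large $n$, the immersion then factors through a compact handlebody or through $\Sigma\times[0,1]$. This is impossible, because neither a free group nor $\pi_1\Sigma$ contains such a surface group.

*Every subgroup $\Gamma$ of rank at most $g-1$ has infinite index.* By the choice of $\tau$ and $\psi$, we have $G/\Phi^2G\cong F_g/\Phi^2F_g$. So $\dim H_1(G;\mathbb F_2)=g$, and $\Gamma$ lies in a subgroup $G'$ of index 2. Since $\Phi G'\supset\Phi^2G$, the mod 2 first homology of $G'$ agrees with that of an index 2 subgroup of $F_g$. Thus

$$\dim H_1(G';\mathbb F_2)=2g-1\ge(g-1)+2.$$

Shalen and Wagreich [SW, Proposition 1.1] proved that if a closed 3-manifold has mod 2 first homology of dimension at least $s+2$, then every $s$-generator subgroup of its fundamental group has infinite index. Applying this to $G'$ proves the assertion.

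*Every such $\Gamma$ is free.* Otherwise, since $G$ is torsion-free, Grushko's theorem gives a freely indecomposable non-cyclic free factor $\Gamma_0$ of rank at most $g-1$. The corresponding cover of $M_n$ is non-compact and irreducible. So it has a compact core $C$ whose boundary is non-empty and contains no spheres.

The boundary is incompressible, because $\Gamma_0$ is freely indecomposable and non-cyclic. Its total genus is at most $b_1(C)\le g-1$. This gives a surface subgroup of the kind just excluded, and the claim follows.

Since $G$ is $(g-1)$-free and not free, $\operatorname{rank}G=g(M_n)=g$. Lemma 5 gives $\Omega_k(G)\ge g$.

For the reverse inequality, let $k\ge g$ and take the genus $g$ Heegaard presentation. Add generators $y_1,\dots,y_{k-g}$ and relators $y_1,\dots,y_{k-g}$, listing them first. This presentation has $\Omega\le g$. Hence $\Omega_k(G)=g$ for all $k\ge g$, which completes the proof of Theorem B. $\square$
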